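# Charm-quark mass from deep-inelastic scattering: the next-to-leading high-energy term of the three-loop Wilson coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract**

Determinations of $m_c(m_c)$ from deep-inelastic scattering at next-to-next-to-leading order rely on a model for the next-to-leading small-$x$ term of the massive three-loop Wilson coefficients. We derive this term for $F_2^{c\bar c}$ and $F_L^{c\bar c}$ at arbitrary $Q^2/m_c^2$, for the pole and the $\overline{\rm MS}$ mass. The dependence on the number of light flavours, the charm-loop contributions and the difference between the quark and gluon channels are obtained explicitly. The remainder is expressed through one convergent moment of the known next-to-leading order dipole cross section. The method reproduces six three-loop coefficients known from massless and asymptotic calculations. The dipole moment is not evaluated numerically at finite mass, and no new fit of $m_c$ is made.

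## 1 Introduction

Charm production in deep-inelastic scattering (DIS) gives access to the charm-quark mass at space-like momentum transfer. From H1 data, Alekhin, Daum, Lipka and Moch [1] obtained
$$m_c(m_c)=1.36\pm0.04\,({\rm exp})^{+0.04}_{-0.00}\,({\rm scale})\pm0.10\,({\rm th})~{\rm GeV}$$
at approximate next-to-next-to-leading order (NNLO). Later fits used the combined HERA data [2–4]. The approximate NNLO value of [3] is $1.252\pm0.018$ GeV, where the error is that of the fit.

The massive Wilson coefficients are known completely only to next-to-leading order (NLO) [5]. At NNLO they are assembled from their limits at threshold, at large $Q^2$ and at high energy [6]. The largest error in [1] reflects two gaps in that construction. The first was the incomplete knowledge of the three-loop operator matrix elements (OMEs), and it has since been closed [7, 8].

The second gap is the next-to-leading logarithmic (NLL) term at small $x$. The leading logarithm (LL) has been known since 1991 [9]. At finite $Q^2/m_c^2$ the NLL term has, to our knowledge, only been estimated [6, 10, 11]. The most recent three-loop implementations still use approximate coefficients [12, 13], and an exact calculation through Mellin moments is under way [14].

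Here we derive the NLL term. The process-dependent input is the NLO dipole cross section with massive quarks of Beuf, Lappi and Paatelainen [15], for which a numerical program now exists [16]. What has been missing is its conversion into three-loop $\overline{\rm MS}$ Wilson coefficients. We obtain it by extending the matching in dimensional regularisation of Catani and Hautmann [17] by one logarithmic order.

Several related results are known. The NLO parton impact factors were computed in [18], and scheme changes beyond LL were studied in [19]. The massless photon impact factor and its collinear poles are treated in [20], and the matching of collinear and colour-glass-condensate factorisation in [21].

Section 2 fixes the notation and states the published results that we use. Section 3 contains the derivation. Section 4 gives the result, converts it to the running mass and compares it with known three-loop calculations.

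## 2 Theory framework

We consider the part of the structure functions in which the photon couples to the charm quark,
$$F_k^{c\bar c}=e_c^2\,x\sum_{i=g,q}H_{k,i}\otimes f_i\,,\qquad H_{k,i}=\sum_{n\ge1}a^nH^{(n)}_{k,i}\,,\qquad a=\frac{\alpha_s(\mu)}{4\pi}\,. \tag{1}$$
Here $f_q$ is the light-quark singlet distribution, and the index $k=2,L$ is dropped from now on. The coupling and the parton distributions refer to $n_f$ light flavours, with charm loops subtracted at zero momentum. We set $\mu_r=\mu_f=\mu$, denote the pole mass by $m$, and write
$$\xi=Q^2/m^2,\quad C_g=C_A=N_c,\quad C_q=C_F,\quad \beta_0=\tfrac{11}3C_A-\tfrac23n_f,\quad \bar u=1-u .$$
The NNLO coefficient of [1, 6] is $c_i^{(2)}=zH_i^{(3)}/(256\pi^3\xi)$, where $z$ is the partonic Bjorken variable.

At high energy
$$zH_i^{(3)}(z)=4C_i\left[4C_Ah_2\ln\frac1z+S_i\right]+o(1)\,,\qquad z\to0\,. \tag{2}$$
Our aim is to determine $S_i$.

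The LL coefficient $h_2$ follows from the Born cross section for an off-shell gluon of transverse momentum $\mathbf k$, integrated over $z$ [9]. In Feynman-parameter form this is
$$\sigma_0(\mathbf k^2)=\xi\int_0^1\!du\,dw\,\frac{n}{\Delta+w\bar w\,\mathbf k^2/m^2}\,,\qquad \Delta=1+u\bar u\xi\,, \tag{3}$$
with
$$n_L=\frac{8\xi u^2\bar u^2w\bar w}{\Delta}\,,\qquad n_2=n_L+(1-2u\bar u)(1-2w\bar w)+\frac{2w\bar w}{\Delta}\,.$$
Its Mellin transform defines the coefficients $h_n$:
$$\begin{aligned}h(\gamma)&=\sum_{n\ge0}h_n\gamma^n=\gamma\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}\Big(\frac{\mathbf k^2}{\mu^2}\Big)^{\gamma}\sigma_0\\&=\Big(\frac{m^2}{\mu^2}\Big)^{\gamma}\frac{\xi\,\Gamma(1+\gamma)\Gamma^3(1-\gamma)}{(3-2\gamma)\Gamma(2-2\gamma)}\int_0^1\!du\,\Delta^{\gamma-2}\,\nu\,,\end{aligned} \tag{4}$$
where $\nu_L=4(1-\gamma)\xi u^2\bar u^2$ and $\nu_2=\nu_L+(2-\gamma)(1-2u\bar u)\Delta+1-\gamma$. In particular $h_0=\sigma_0(0)=\int dz\,H_g^{(1)}$. We also use
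$$G(\gamma)=h(\gamma)/\gamma\,,\qquad \tilde h=\int dz\,\ln z\;H_g^{(1)}(z)\,.$$

The derivation rests on three published results.

**(i) High-energy factorisation at NLL** [22]. Up to powers of $z$, the cross section through $O(a^3)$ is due to the exchange of one Reggeised gluon in the amplitude. Its first-order correction is the sum of three parts:

- Gluons with a fraction above $\eta$ of the photon's light-cone momentum belong to the photon wave function.
- Gluons with a fraction above $\eta'$ of the target's light-cone momentum belong to the target wave function.
- The remaining central gluons couple eikonally, and their effect does not depend on the colliding particles.

The dependence on the small cut-offs $\eta$ and $\eta'$ cancels in the sum.

**(ii) The NLO dipole cross section** [15]. The photon part is known for massive quarks, in the pole scheme and for both polarisations. It is written out in equation (15) and the supplemental material of the Letter in [15]. It is an integral of explicit kernels times the scattering amplitudes $N_{01}$ and $N_{012}$ of the $c\bar c$ and $c\bar cg$ states, with the gluon fraction restricted to values above $\eta$. For single-gluon exchange
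$$N_{012}=N_{01}+\frac{C_A}{2C_F}\,(N_{02}+N_{12}-N_{01})\,,\qquad N_{jl}=N(|\mathbf x_j-\mathbf x_l|)\,. \tag{5}$$
The cross section is then a known linear functional $\mathcal D_0[N]+a\,\mathcal D_1[N]$. We fix its overall normalisation, and define $\sigma_1$, by
$$\mathbf k^2\sigma_n(\mathbf k^2)=\mathcal D_n\big[\,1-J_0(|\mathbf k|r)\,\big]\,,\qquad n=0,1\,. \tag{6}$$
For $\eta\to0$, $\sigma_1$ is a linear function of $\ln\eta$. Since $\eta$ cancels in the end, we evaluate all such linear functions at $\eta=\mu^2/Q^2$.

**(iii) Collinear factorisation.** We work in $4+2\epsilon$ dimensions and take moments $\int_0^1dz\,z^\omega$. Let $\hat F_i$ be the renormalised partonic structure functions before mass factorisation. Then
$$H_i^{(2)}=\hat F_i^{(2)}-\frac1\epsilon H_g^{(1)}P^{(0)}_{gi}\,, \tag{7}$$
$$H_i^{(3)}=\hat F_i^{(3)}-\frac1\epsilon\sum_j\hat F_j^{(2)}P^{(0)}_{ji}+H_g^{(1)}\left[\frac{(P^{(0)}P^{(0)})_{gi}-\beta_0P^{(0)}_{gi}}{2\epsilon^2}-\frac{P^{(1)}_{gi}}{2\epsilon}\right]. \tag{8}$$
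Up to $O(\omega)$ the one-loop splitting functions are
$$P^{(0)}_{gg}=\frac{4C_A}\omega+\beta_0-\frac{22}3C_A,\quad P^{(0)}_{gq}=\frac{4C_F}\omega-3C_F,\quad P^{(0)}_{qg}=\frac43n_f,\quad P^{(0)}_{qq}=0 . \tag{9}$$
At two loops $P^{(1)}_{gi}=4C_ip_i/\omega+O(1)$, with [23]
$$p_q=C_A-\frac{20}9n_f\,,\qquad p_g=\Big(\frac{2C_F}{3C_A}-\frac{23}9\Big)n_f\,. \tag{10}$$

## 3 QCD analysis of the high-energy limit

In this section $\mu=1$. The symbols $\sigma_n$, $h_n$, $\tilde h$ and $G$ denote the quantities in $4+2\epsilon$ dimensions, whose $\epsilon$ dependence will not be needed. We use the measure $[d\mathbf l]=e^{-\epsilon\gamma_E}d^{2+2\epsilon}\mathbf l/\pi^{1+\epsilon}$ and the factors
$$\begin{aligned}\kappa&=\frac{e^{-\epsilon\gamma_E}}{\Gamma(1+\epsilon)}=1-\frac{\zeta_2}2\epsilon^2+\frac{\zeta_3}3\epsilon^3+\dots,\\ c_\Gamma&=\frac{e^{-\epsilon\gamma_E}\Gamma(1-\epsilon)\Gamma^2(1+\epsilon)}{\Gamma(1+2\epsilon)}=1-\frac{\zeta_2}2\epsilon^2+\frac{7\zeta_3}3\epsilon^3+\dots\end{aligned} \tag{11}$$
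Diagrams with a second charm loop are added at the end of the section.

By (i), at small $z$
$$z\hat F_i=4aC_i\,\kappa\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}(\mathbf k^2)^\epsilon\,\big[a\sigma_0+a^2\sigma_1+a^2\sigma_0\,\delta_i\big]\,, \tag{12}$$
where $\delta_i$ collects the target and central parts. The first term and equation (7) give
$$\hat F^{(2)}_i=\frac{4C_i\kappa\,G(\epsilon)}{\omega}+O(1)\,,\qquad f\equiv\hat F_g^{(2)}\Big|_{\omega^0}=\bar H+\frac{(\beta_0-\frac{22}3C_A)h_0+4C_A\tilde h}{\epsilon}\,. \tag{13}$$
Here $\bar H$ is the coefficient of $\omega^0$ in $H_g^{(2)}$, which is finite as $\epsilon\to0$.

The integral (12) has collinear poles from $\mathbf k\to0$. We therefore need both $\delta_i$ and the small-$\mathbf k$ limit of $\sigma_1$ beyond $O(\epsilon^0)$. Both can be found to all orders in $\epsilon$.

**The target part.** Let parton $i$ split into two partons with momentum fractions $u,\bar u$ and transverse separation $\mathbf r$. The splitting probability $d\mathcal P$ satisfies
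$$\int_{\mathbf r}d\mathcal P\,(1-e^{i\mathbf k\cdot\mathbf r})=a\,I\,p(u)\,du\,,\qquad I=\int\frac{[d\mathbf l]\;\mathbf k^2}{\mathbf l^2(\mathbf l+\mathbf k)^2}=\frac{2c_\Gamma}\epsilon(\mathbf k^2)^\epsilon . \tag{14}$$
For $q\to gq$, $g\to gg$ and $g\to q\bar q$ the kernels are, respectively,
$$p=C_F\Big[\frac{1+\bar u^2}u+\epsilon u\Big],\qquad C_A\Big[\frac1u+\frac1{\bar u}-2+u\bar u\Big],\qquad\frac{n_f}2\Big[1-\frac{2u\bar u}{1+\epsilon}\Big].$$

The exchanged gluon sees the squared colour charge $C_i-2\,\mathbf T_1\!\cdot\!\mathbf T_2\,(1-\cos\mathbf k\cdot\mathbf r)$. The term $C_i$ cancels against the normalisation of the state. For the three splittings, $-2\,\mathbf T_1\!\cdot\!\mathbf T_2$ equals $C_A$, $C_A$ and $-1/N_c$. Integration over $u$ gives the relative correction $I\,(-2C_A\ln\eta'-t_i)$, with
$$t_q=\frac{3-\epsilon}2\,C_A\,,\qquad t_g=\frac{11}6C_A+\frac{n_f}{N_c^2}\,\frac{2+3\epsilon}{6(1+\epsilon)}\,. \tag{15}$$
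These are the parton-dependent terms of the impact factors of [18].

**The central part.** Since this part is universal, its virtual term can be read off from quark–quark scattering at squared energy $\hat s$. The real part of the one-loop amplitude, relative to the Born term, is $-aC_AI\,[\ln(\hat s/\mathbf k^2)+V]$, where [24]
$$V=\frac1\epsilon+\psi(1-\epsilon)+\psi(1)-2\psi(1+\epsilon)+\frac{2+\epsilon-2(1+\epsilon)n_f/N_c}{2(1+2\epsilon)(3+2\epsilon)}-V_1 \tag{16}$$
and $V_1=\frac1{2N_c^2}\big[1+\frac2{\epsilon(1+2\epsilon)}\big]$.

In a quark–gluon fluctuation the quark is displaced by $u\mathbf r$ and the gluon by $-\bar u\mathbf r$. By (14), the wave function of one quark therefore contributes
$$\begin{aligned}&-aI\int_{\eta'}^1du\,p(u)\Big[\Big(1-\frac{C_A}{2C_F}\Big)u^{2\epsilon}+\frac{C_A}{2C_F}\bar u^{2\epsilon}\Big]\\&\qquad=-\frac{aC_AI}2\Big[-2\ln\eta'+2\psi(1)-2\psi(1+2\epsilon)-\frac3{2(1+2\epsilon)}-V_1\Big].\end{aligned}$$
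We subtract this for both quarks and double the remainder to pass to the cross section. The central virtual contribution to $\delta_i$ is then
$$-I\,\Big\{2C_A\Big[\ln\frac{\hat s\eta\eta'}{\mathbf k^2}+v\Big]+b\Big\}\,, \tag{17}$$
where $b=b_A+b_F$ and
$$\begin{gathered}v=\frac1\epsilon+\psi(1-\epsilon)-\psi(1)-2\psi(1+\epsilon)+2\psi(1+2\epsilon)=\frac1\epsilon+\zeta_2\epsilon-7\zeta_3\epsilon^2+\dots,\\ b_A=\frac{(11+7\epsilon)\,C_A}{(1+2\epsilon)(3+2\epsilon)}\,,\qquad b_F=-\frac{2(1+\epsilon)\,n_f}{(1+2\epsilon)(3+2\epsilon)}\,.\end{gathered} \tag{18}$$

A real central gluon of transverse momentum $\mathbf l$ fills the rapidity interval $\ln(\hat s\eta\eta'/\mathbf l^2)$. The squared Lipatov vertex gives
$$4C_A\!\int\!\frac{[d\mathbf l]\,\mathbf k^2}{\mathbf l^2(\mathbf l+\mathbf k)^2}\ln\frac{\hat s\eta\eta'}{\mathbf l^2}=2C_AI\Big[2\ln\frac{\hat s\eta\eta'}{\mathbf k^2}+v+\psi(1-\epsilon)-\psi(1)\Big]. \tag{19}$$

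We add the target part, (17), (19) and the counterterm for the two Born couplings. Both $\eta'$ and $v$ cancel. With $\hat s=Q^2/z$ and $\eta=1/Q^2$,
$$\delta_i=\frac{2\beta_0}\epsilon+I\,\Big\{2C_A\Big[\ln\frac1{z\mathbf k^2}+\psi(1-\epsilon)-\psi(1)\Big]-t_i-b\Big\}\,. \tag{20}$$

**The photon part at small $\mathbf k$.** The mass suppresses $c\bar c$ separations above $1/m$ exponentially, so only the gluon can reach distances of order $1/|\mathbf k|$. Up to power corrections, $\sigma_1$ is therefore the sum of a constant $\sigma_H$ from short distances and a term $\sigma_C$, scaling as $(\mathbf k^2)^\epsilon$, from the distant gluon.

For $\epsilon>0$ both $\sigma_C$ and the factor (17) vanish at $\mathbf k=0$. Hence $\sigma_H$ is the $O(a^2)$ cross section on an on-shell gluon, without the coupling counterterm, integrated over $z$ with the cut $\eta$.

Apart from terms of order $\eta^\epsilon$, the cut acts only at small $z$, where the first term of (12) applies. There the emitted gluon has the fraction $z\mathbf l^2/Q^2$, and the cut reads $z>\eta Q^2/\mathbf l^2$. This replaces the pole $1/\omega$ in (13) by $\ln\mathbf l^2$ under the transverse integral. Thus
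$$\sigma_H=f-\frac{\beta_0h_0}\epsilon+4C_A\kappa\,G'(\epsilon)\,. \tag{21}$$

For $\sigma_C$, let the pair have invariant mass squared $Q^2(1/y-1)$, and let the gluon have the small fraction $u$. Put $M=uQ^2/y$. The gluon leaves the hard vertex with $2l^+l^-=-M$, so its virtuality is $-(\mathbf l^2+M)$.

The hard amplitude $T^\mu$ is the on-shell one to leading power, and its Ward identity gives $T^+=\mathbf l\cdot\mathbf T/l^-$. Contraction with the light-cone polarisation vector then yields $-(\delta^{jn}+2l^jl^n/M)\,T^n$. Including the propagator, we obtain in any dimension the gluon-dipole wave function known from diffraction [25],
$$\Psi^{jn}(\mathbf l)=\frac{2l^jl^n+M\delta^{jn}}{\mathbf l^2+M}\,.$$
The compact pair and the gluon carry opposite colour charges, so
$$\mathbf k^2\sigma_C=C_A\int dy\,H_g^{(1)}(y)\int_{\eta Q^2/y}^\infty\frac{dM}M\int[d\mathbf l]\;\big|\Psi(\mathbf l)-\Psi(\mathbf l+\mathbf k)\big|^2 . \tag{22}$$
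The prefactor is fixed by the soft limit $M\to0$. It must reproduce the term $2C_AI\,h_0\ln\eta$ in $\sigma_C$ that the BFKL kernel generates from a constant $\sigma_0$.

Terms in (22) with fewer than two propagators are scaleless as $\eta\to0$. The remaining term has the numerator $-2[\mathbf k^4+4M\mathbf k^2+2(1+\epsilon)M^2]$. It is integrated with
$$\int_0^\infty\!\!dM\!\int\!\frac{[d\mathbf l]\;M^{n-1}}{(\mathbf l^2+M)((\mathbf l+\mathbf k)^2+M)}=e^{-\epsilon\gamma_E}(\mathbf k^2)^{n+\epsilon-1}\frac{\Gamma(n)\Gamma(1-n-\epsilon)\Gamma^2(n+\epsilon)}{\Gamma(2n+2\epsilon)}\,,$$
continued analytically in $n$. At $n=0$ the cut replaces the pole $1/n$ by $\ln(y/\eta Q^2)$. In units of $I\,(\mathbf k^2)^{n-1}$, the values for $n=0,1,2$ are
$$\ln(y\mathbf k^2)-v\,,\qquad-\frac1{2(1+2\epsilon)}\,,\qquad\frac1{4(1+2\epsilon)(3+2\epsilon)}\,.$$
Therefore
$$\sigma_C=I\,\Big\{h_0\big[2C_A(v-\ln\mathbf k^2)+b_A\big]-2C_A\tilde h\Big\}\,. \tag{23}$$

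The double and single poles in $\epsilon$ cancel between (21) and (23). Restoring $\mu$ and writing $\ell=\ln(\mathbf k^2/\mu^2)$, the small-$\mathbf k$ limit of $\sigma_1$ in four dimensions is
$$\sigma_{\rm as}=-2C_Ah_0\,\ell^2+C_A\Big(\frac{22}3h_0-4\tilde h\Big)\ell+\bar H+4C_Ah_2-C_A\Big(\frac{134}9-4\zeta_2\Big)h_0\,. \tag{24}$$
At large $\mathbf k$, $\sigma_1$ falls as $1/\mathbf k^2$ up to logarithms. Hence the four-dimensional integral
$$\rho=\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}\Big[\sigma_1(\mathbf k^2)-\theta(\mu^2-\mathbf k^2)\,\sigma_{\rm as}(\mathbf k^2)\Big] \tag{25}$$
converges.

**Mass factorisation.** In (12) we add and subtract $\theta(1-\mathbf k^2)(\sigma_H+\sigma_C)$. The subtracted integral tends to $\rho$, and the other integrals are elementary. We insert the result into (8), using $1/z\to1/\omega$ and $\ln(1/z)/z\to1/\omega^2$.

The double pole in $\omega$ has the coefficient $16C_AC_iX$, where by (11)
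$$X=\frac{\kappa c_\Gamma G(2\epsilon)}\epsilon-\frac{\kappa G(\epsilon)}\epsilon+\frac{h_0}{2\epsilon^2}=h_2+O(\epsilon)\,. \tag{26}$$
This is the known LL term of (2).

For the single pole, write $t_i=\sum_nt_{i,n}\epsilon^n$, and similarly for $b$ and $b_F$. By (9), the $\omega^0$ term of $C_AP^{(0)}_{gi}+C_FP^{(0)}_{qi}$ equals $-2C_it_{i,0}$. We find
$$\begin{aligned}S_i-\rho={}&\frac{2\beta_0\kappa G(\epsilon)}\epsilon+\frac{2\kappa c_\Gamma}\epsilon\Big\{\big[2C_A(\psi(1-\epsilon)-\psi(1))-t_i-b\big]G(2\epsilon)-2C_AG'(2\epsilon)\Big\}\\&+\frac{\kappa\,\sigma_H}\epsilon+\frac{\kappa c_\Gamma}{\epsilon^2}\Big\{h_0\Big[2C_A\Big(v+\frac1{2\epsilon}\Big)+b_A\Big]-2C_A\tilde h\Big\}\\&-\frac{f-2t_{i,0}\kappa G(\epsilon)}\epsilon+\frac{2C_A\tilde h-(t_{i,0}+\frac{11}3C_A)h_0}{\epsilon^2}-\frac{p_ih_0}{2\epsilon}\,.\end{aligned} \tag{27}$$
The three lines come from $\delta_i$, from $\sigma_H+\sigma_C$ and from the subtractions in (8). To take $\epsilon\to0$ we sort the terms into four groups.

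1. The terms with $t_{i,0}$, with $b_0=\beta_0$ and with the explicit $\beta_0$ of (21) and (27) sum to
$$-2(\beta_0+t_{i,0})X+\frac{1-\kappa}{\epsilon^2}\beta_0h_0\;\to\;-2(\beta_0+t_{i,0})h_2+\frac{\zeta_2}2\beta_0h_0\,.$$

2. The terms with $f$, $\tilde h$ and $b_A(0)=\frac{11}3C_A$ give, by (13),
$$\frac{\kappa-1}\epsilon f+\frac{\kappa c_\Gamma-1}{\epsilon^2}\Big(\frac{11}3C_Ah_0-2C_A\tilde h\Big)\;\to\;-\frac{\zeta_2}2\beta_0h_0\,.$$

3. The higher orders in $\epsilon$ of $t_i$, $b$ and $b_A$ give, together with $p_i$,
$$-\frac{h_0}\epsilon\Big(t_{i,1}+b_{F,1}+\frac{p_i}2\Big)-2(t_{i,1}+b_1)h_1-(t_{i,2}+b_{F,2})h_0\,.$$
From (15) and (18),
$$\begin{gathered}t_{q,1}=-\tfrac12C_A,\qquad t_{q,2}=0,\qquad t_{g,1}=-t_{g,2}=\frac{n_f}{6N_c^2},\\ b_{F,1}=\tfrac{10}9n_f,\qquad b_{F,2}=-\tfrac{56}{27}n_f,\qquad b_1=-\tfrac{67}9C_A+b_{F,1}.\end{gathered}$$
With (10) the pole vanishes in both channels. The two-loop splitting functions did not enter (12), so this is a check.

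4. The remaining terms are
$$4C_A\Big\{\frac{\kappa c_\Gamma}\epsilon\big[(\psi(1-\epsilon)-\psi(1))G(2\epsilon)-G'(2\epsilon)\big]+\frac{\kappa^2G'(\epsilon)}\epsilon+\frac{\kappa c_\Gamma h_0}{2\epsilon^2}\Big(v+\frac1{2\epsilon}\Big)\Big\}.$$
Inside the braces the coefficient of $h_0$ is $\kappa(c_\Gamma-\kappa)/\epsilon^3-4\zeta_3+O(\epsilon)$, which tends to $-2\zeta_3$. The coefficients of $h_1$, $h_2$ and $h_3$ tend to $-\zeta_2$, $0$ and $-2$.

**Charm loops.** A second charm loop can appear in two places. In the exchanged gluon it adds $2\Pi$ to $\delta_i$, where $\Pi$ is the subtracted vacuum polarisation. As a splitting $g\to c\bar c$ of the target it adds $-\Upsilon/N_c^2$ to $\delta_g$, by the colour argument that led to (15). With $D=\mathbf l^2+m^2$ and $D'=(\mathbf l+\mathbf k)^2+m^2$,
$$\begin{aligned}\Pi&=4\int_0^1du\,u\bar u\ln\Big(1+u\bar u\frac{\mathbf k^2}{m^2}\Big),\\ \Upsilon&=\int\frac{d^2\mathbf l}{2\pi}\Big\{\frac23\Big|\frac{\mathbf l}D-\frac{\mathbf l+\mathbf k}{D'}\Big|^2+m^2\Big(\frac1D-\frac1{D'}\Big)^2\Big\}=\frac13\int_0^1du\,\frac{(1+u\bar u)\,\mathbf k^2}{m^2+u\bar u\,\mathbf k^2}\,.\end{aligned} \tag{28}$$
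Both functions vanish at $\mathbf k=0$, so they produce no collinear poles. They enter through the finite integrals
$$Y_\Pi=2\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}\,\sigma_0\,\Pi\,,\qquad Y_\Upsilon=\int_0^\infty\frac{d\mathbf k^2}{\mathbf k^2}\,\sigma_0\,\Upsilon\,. \tag{29}$$

## 4 Results

Collecting all terms, the NLL coefficients in equation (2) are
$$\boxed{\begin{aligned}S_q={}&\rho-C_A\Big[8h_3+\frac{31}3h_2-\Big(\frac{143}9-4\zeta_2\Big)h_1+8\zeta_3h_0\Big]\\&+n_f\Big[\frac43h_2-\frac{20}9h_1+\frac{56}{27}h_0\Big]+Y_\Pi\end{aligned}} \tag{30}$$
and
$$\boxed{S_g=S_q-C_A\Big[\frac23h_2+h_1\Big]-\frac{n_f}{N_c^2}\Big[\frac23h_2+\frac13h_1-\frac16h_0\Big]-\frac{Y_\Upsilon}{N_c^2}} \tag{31}$$
They hold for $F_2$ and $F_L$, for all $\xi$ and $\mu$, and contain no adjustable parameter.

The moment $\rho$ is the same in both channels and does not depend on $n_f$. The $n_f$ dependence and the difference $S_q-S_g$ therefore require only the Born quantities (3) and (4) and the functions (28). Equation (31) is the exact NLL correction to the LL scaling $H_q/H_g=C_F/C_A$.

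The moment can also be computed without the Bessel transform in (6). The Mellin transform of $[1-J_0(|\mathbf k|r)]/\mathbf k^2$ is proportional to $r^{2-2\gamma}$, and the subtraction in (25) transforms into pure poles in $\gamma$. Hence $\rho$ is a Laurent coefficient,
$$\rho=\big[h(\gamma)R(\gamma)\big]_{\gamma^1}\,,\qquad R(\gamma)=\frac{\mathcal D_1[r^{2-2\gamma}]}{\mathcal D_0[r^{2-2\gamma}]}\,. \tag{32}$$
Equation (24) predicts the three lower coefficients of $hR$ from the collinear results through NLO. This provides a test of any numerical evaluation at each $\xi$.

For the running mass $\bar m=m_c(m_c)$, insert $m=\bar m\,(1+4C_Fa+\dots)$. The Born coefficient has no $1/z$ term, and $zH_i^{(2)}\to4C_ih_1$. Only the one-loop mass relation therefore contributes:
$$S_i^{\overline{\rm MS}}=\Big[S_i+4C_F\,m\frac{\partial h_1}{\partial m}\Big]_{m=\bar m}\,, \tag{33}$$
where the derivative is taken at fixed $Q$ and $\mu$.

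As an example, take $F_2$ at $\mu=m$ and $\xi\to0$, the limit farthest from the reach of the OMEs. Equation (4) and the appendix give, in units of $\xi$,
$$\begin{gathered}h_0=\frac79,\quad h_1=\frac{41}{27},\quad h_2=\frac{244}{81},\quad h_3=\frac{1460}{243}-\frac{14}9\zeta_3,\\ Y_\Pi=\frac{554}{243},\quad Y_\Upsilon=\frac{175\zeta_3-38}{72}\,.\end{gathered}$$
It follows that
$$\frac1\xi\frac{\partial S_q}{\partial n_f}=\frac{548}{243}\,,\qquad\frac{S_q-S_g}\xi=\frac{857}{243}C_A+\frac1{N_c^2}\Big[\frac{1159}{486}n_f+\frac{175\zeta_3-38}{72}\Big]. \tag{34}$$
For $n_f=3$ the second expression equals $11.64$, while the coefficient of $\ln(1/z)$ in the same units is $36.15$.

The result can be compared with three-loop calculations that do not use high-energy factorisation. The first test is the massless $F_L$ [26] at $\mu=Q$. Per flavour, equation (4) gives
$$h(\gamma)=\frac43\Big[1-\frac\gamma3+\Big(\frac{34}9-\zeta_2\Big)\gamma^2-\Big(\frac{40}{27}-\frac{\zeta_2}3\Big)\gamma^3+\dots\Big].$$
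In this case the moment (32) can be computed analytically, as shown in the appendix:
$$\rho=\frac43\Big[4C_A\Big(7\zeta_3+3\zeta_2-\frac{455}{27}\Big)+C_F\Big(\frac{140}9-2\zeta_2-8\zeta_3\Big)\Big]. \tag{35}$$
The charm loops are absent. A massless quark can also reach large distances, which adds $-\frac{112}{27}C_F$ to both $S_i$. The resulting values of $4C_iS_i$ are the first four rows of table 1. They involve every term of (30) and (31) except $Y_\Pi$ and $Y_\Upsilon$.

The second test uses the constant parts $a^{(3)}$ of the unrenormalised massive OMEs. It probes equation (20) with a massive projectile, and the last row also probes $\Upsilon$.

| Coefficient of $1/z$ in | This work | Three-loop calculation |
|---|---|---|
| $c^{(3)}_{L,g}$, term $n_f$ | $-2044.703$ | $-2044.70$ [26] |
| $c^{(3)}_{L,g}$, term $n_f^2$ | $88.5037$ | $88.5037$ [26] |
| $c^{(3)}_{L,\rm ps}$, term $n_f$ | $-885.534$ | $-885.53$ [26] |
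| $c^{(3)}_{L,\rm ps}$, term $n_f^2$ | $40.2390$ | $40.239$ [26] |
| $a^{(3)}_{Qg}$, term $n_f$ | $-88.20492$ | $-88.20492$ [8] |
| $a^{(3),\rm PS}_{Qq}-\frac49a^{(3)}_{Qg}$ at $n_f=0$ | $-167.834$ | $3812.899-\frac49\cdot8956.650=-167.834$ [3, 7, 8] |

*Table 1: NLL coefficients for $N_c=3$. The middle column contains the values of the analytic expressions derived here.*

## 5 Conclusions

Equations (30), (31) and (33) determine the next-to-leading high-energy term of the three-loop Wilson coefficients for charm production at all $Q^2/m_c^2$. This term was previously known only for $Q^2\gg m_c^2$. Together with the OMEs of [7, 8], it addresses both deficits to which the 100 MeV theory error of [1] was attributed. The asymptotic coefficient can now be computed instead of being modelled or fitted together with $m_c$.

We have not obtained a new value of $m_c(m_c)$, and we do not claim a specific reduction of its error. That requires the numerical evaluation of $\rho$ at finite $\xi$, for which the kernels of [15, 16] suffice, and a new fit. The interpolation between the threshold and high-energy regions also remains approximate until the full three-loop result is available.

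## Appendix: integrals used in the comparisons

**Massless $F_L$.** We use the NLO dipole cross section of [27]. Let the antiquark, gluon and quark carry the fractions $u$, $t\bar u$ and $\bar t\bar u$. Put $\lambda=1-\gamma$ and $P=1+\bar t^2$, and let $\langle\cdot\rangle$ be the normalised average over $u$ with weight $(u\bar u)^\gamma$. The integral over the overall transverse size cancels in (32), leaving
$$\begin{aligned}R={}&4C_F\,d+4\Big\langle\int_{\eta/\bar u}^1\frac{dt}t\int\frac{d^2\mathbf x_2}\pi\Big\{P\,\mathbf a\cdot(\mathbf a-\mathbf b)\,(W-C_F)+t^2\,\mathbf a\cdot\mathbf b\;W\Big\}\Big\rangle,\\ W={}&\frac{C_F+\frac12C_A\big(|\mathbf x_{20}|^{2\lambda}+|\mathbf x_{21}|^{2\lambda}-1\big)}{\big(\bar t+t\bar t\,\bar u\,\mathbf x_{20}^2/u+t\,\mathbf x_{21}^2\big)^{1+\lambda}}\,.\end{aligned}$$
Here $|\mathbf x_{01}|=1$, $\mathbf a=\mathbf x_{20}/\mathbf x_{20}^2$, $\mathbf b=\mathbf x_{21}/\mathbf x_{21}^2$ and $d=\psi'(1+\gamma)-\zeta_2+\frac52$.

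Symmetrising in quark and antiquark turns the coefficient of $\mathbf a\cdot\mathbf b\,W$ into $-\bar t\tilde P$, with $\tilde P=P+t\bar t/u$. For each of the three dipoles we integrate over the position of the third parton relative to the dipole's centre of momentum. This gives
$$R=4C_F(d+R_F)+2C_A(R_A-R_F)\,,$$
where
$$\begin{aligned}R_F&=\Big\langle\int\frac{dt}t\Big\{P\Big[\Lambda\Big(\frac{ut}{\bar t}\Big)+E\Big]-\tilde P\Big[\int_0^1\!\frac{dp\;\bar t\,p^\lambda}{1-\bar tp}-\int_0^u\!dp\,\frac{(1+pt/\bar t)^\lambda}{1-p}\Big]\Big\}\Big\rangle,\\ R_A&=\Big\langle\int\frac{dt}t\Big\{P\Big[\Lambda\Big(\frac{u\bar t}t\Big)+E\Big]+\frac1\lambda\Big[(P-2\tilde P)\Big(\frac u{t\bar t}\Big)^\lambda+2\tilde P\Big]\Big\}\Big\rangle,\end{aligned}$$
with $\Lambda(y)=\int_0^y dp\,[(1+p)^\lambda-1]/p$ and $E=\ln\frac u{t\bar t}+\psi(1)-\psi(1+\lambda)$. Subtracting the end-point singularities and expanding at $\ln\eta=0$, we find
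$$R_F=\frac1{2\gamma}-\frac52+2\gamma+\dots,\qquad R_A=-\frac2{\gamma^2}-\frac{11}{2\gamma}+\frac72-2\zeta_2+(14\zeta_3-10)\gamma+\dots$$
Equation (35) follows from (32).

**Quark at large distance.** For $m=1$, the quark plus antiquark distribution in an off-shell gluon is, at $\omega=0$,
$$\sigma_A=2e^{-\epsilon\gamma_E}\int_0^1du\Big\{\Gamma(-\epsilon)(1+u\bar u\mathbf k^2)^\epsilon+\frac{2\Gamma(-1-\epsilon)}{\mathbf k^2}\big[(1+u\bar u\mathbf k^2)^{1+\epsilon}-1\big]\Big\}.$$
Its massless limit is $-\tau I/2$, with
$$\tau=\frac{4(1+\epsilon)}{(1+2\epsilon)(3+2\epsilon)}=\frac43-\frac{20}9\epsilon+\frac{112}{27}\epsilon^2+\dots$$
For the massless $F_L$ this is multiplied by the quark coefficient $2C_F$ and added to $\sigma_C$. The poles are removed by the $P_{qi}$ counterterms. As in groups 2 and 3 of section 3, only the $\epsilon^2$ term of $\tau$ survives. It gives the constant $-\frac{112}{27}C_F$ used above.

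**Massive OMEs.** The Mellin transform of $\sigma_A$ is
$$G_A(\gamma)=4e^{-\epsilon\gamma_E}\,\Gamma(\gamma)\Gamma(-\gamma-\epsilon)\,B(1-\gamma,1-\gamma)\,\frac{1-\gamma}{3-2\gamma}\,,$$
so that
$$\kappa c_\Gamma G_A(2\epsilon)=-\frac2{9\epsilon^2}\Big[1+\frac{10}3\epsilon+\Big(\frac{112}9+\frac32\zeta_2\Big)\epsilon^2+\Big(\frac{1312}{27}+5\zeta_2-7\zeta_3\Big)\epsilon^3+\dots\Big].$$
By (12) and (20), the $n_f$ dependence and the light-parton violation of $C_F/C_A$ scaling are contained in $-8C_i(t_i+b)\,\kappa c_\Gamma G_A(2\epsilon)/\epsilon$. Its $\epsilon^0$ term gives the fifth row of table 1 and contributes $-167.7526$ to the sixth.

The splitting $g\to c\bar c$ enters the sixth row through the Mellin convolution of $G_A$ with the transform of $\Upsilon$ in $4+2\epsilon$ dimensions,
$$G_\Upsilon(\gamma)=e^{-\epsilon\gamma_E}\,\Gamma(1+\gamma)\Gamma(-\gamma-\epsilon)\,B(-\gamma,-\gamma)\,\frac{(2+3\epsilon)(1-2\gamma)-\epsilon-\gamma}{6(1+\epsilon)(1-2\gamma)}\,.$$
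It adds $\frac{16}{27}\big(\frac{2954}{729}+\frac{16}{27}\zeta_2-\frac{116}{27}\zeta_3\big)=-0.0815$.

**Charm loops at $\xi\to0$.** Parseval's formula on the line $\gamma=\frac12+iy$ gives
$$\frac{Y_\Pi}\xi=\frac1{144}\int dy\,\phi\Big[\frac{13}{1+y^2}+\frac{29}{4+y^2}\Big],\qquad\frac{Y_\Upsilon}\xi=\frac1{144}\int dy\,\phi\Big[25-\frac{19}{4(1+y^2)}\Big],$$
with $\phi=\pi^2\sinh\pi y/(y\cosh^3\pi y)$. By residues, the integrals over the real line of $\phi$, $\phi/(1+y^2)$ and $\phi/(4+y^2)$ are $14\zeta_3$, $16$ and $112/27$.
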